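\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}

\numberwithin{equation}{section}

\begin{document}

\title{Eigenvalues of the multidimensional Pascal adic transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the point spectrum of the adic transformation on the
$d$-dimensional Pascal graph, $d\ge3$. For every fully supported
Bernoulli measure all eigenvalues are roots of unity, and a root of
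order $q$ occurs exactly when the multinomial coefficients along a
typical path are eventually divisible by $q$. Contrary to a conjecture
of Vershik, the spectrum is not continuous: $-1$ is an eigenvalue for
the symmetric measure, for almost every measure, and, when $d\ge5$, for
every measure. The Young automorphism with $d$ distinct row frequencies
has the same eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

An adic transformation replaces an infinite path in a graded graph by
the next path in a lexicographic order. Vershik introduced these maps as
models for measure-preserving systems \cite{V81}, and he asked about the
spectra of those defined by the classical graphs of combinatorics. Most
of the work has concerned Pascal's triangle. Its adic transformation is
ergodic for each Bernoulli measure \cite{HIK}, and no root of unity other
than $1$ is an eigenvalue. M\'ela and Petersen \cite{MP} proved that its
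symbolic model is topologically weakly mixing. Adams and Petersen
\cite{AP} studied the multiples of binomial coefficients modulo $1$ that
govern its eigenvalues, and Bousch \cite{Bousch} has recently given an
eigenvalue criterion in terms of these multiples. Frick \cite{Frick}
found roots of unity among the eigenvalues of many related systems
defined by polynomials in one variable. For the multidimensional Pascal
graphs, in which multinomial coefficients replace binomial ones, and for
the Young graph, Vershik conjectured that the spectrum is continuous (see
\cite{V10} and also \cite{V11}). We know of no earlier result on the
eigenvalues of the Pascal graphs of dimension $d\ge3$.

Here we find those eigenvalues, for every $d\ge3$ and every fully
supported Bernoulli measure. They are the roots of unity whose order
eventually divides the multinomial coefficients along almost every path
(Theorem~\ref{thm:eigen}). The Kronecker factor is therefore always an
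odometer, possibly a finite one. The conjecture turns out to be false in
every dimension $d\ge3$. The symmetric measure has the eigenvalue $-1$,
and all roots of unity of order a power of $2$ are eigenvalues for almost
every measure when $d=3,4$ and for every measure when $d\ge5$
(Theorem~\ref{thm:dyadic}). The same description holds on the Young graph
for the central measures with $d$ rows of distinct frequencies
(Theorem~\ref{thm:young}).

The plan is the one used for topological weak mixing in \cite{MP}. There
a ``kink'' in a path produces a return time equal to a binomial
coefficient, and Weyl's theorem shows that the multiples of an irrational
number by these return times cannot all be close to integers. The first
step carries over (Lemma~\ref{lem:kink}). Weyl's theorem, however, applies
along a fixed diagonal of the triangle, and a typical path leaves every
such diagonal. Most of our work goes into a substitute that is valid
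along typical paths (Theorem~\ref{thm:mod1}). One ingredient is adapted
from the dilation lemma of Kari and Szabados \cite{KS}. The argument needs
three or more coordinates, and it says nothing about $d=2$.

\section{The multidimensional Pascal adic transformation}

\subsection{The graph construction}

Fix $d\ge3$ and let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. For
$v\in\R^d$ put $|v|=v_1+\dots+v_d$. Distances are measured in the norm
$\|\cdot\|_\infty$, and for a real number $t$ we write $\|t\|$ for its
distance to $\Z$. The \emph{$d$-dimensional Pascal graph} has vertex set
$\Z_{\ge0}^d$ and an edge labeled $i$ from $v$ to $v+e_i$. The
\emph{level} of $v$ is $|v|$, and the number of paths from $0$ to $v$ is
\[
M(v)=\frac{|v|!}{v_1!\cdots v_d!}.
\]
We set $M=0$ on the rest of $\Z^d$. An infinite path is a sequence
$\omega\in X=\{1,\dots,d\}^{\N}$, and its vertex at level $n$ is
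$s_n=e_{\omega_1}+\dots+e_{\omega_n}$. Write $\omega<\omega'$ if for some
$n$ the two paths meet at level $n$, agree from there on, and have
$\omega_n<\omega'_n$.

\begin{definition}
The \emph{$d$-dimensional Pascal adic transformation} $T$ sends each
nonmaximal path to the least path greater than it.
\end{definition}

The finite paths ending at a given vertex are ordered in the same way.
Let $\rk(\gamma)$ be the number of them that precede $\gamma$. If
$\gamma i$ ends at $u$, then
\begin{equation}\label{eq:rank}
\rk(\gamma i)=\rk(\gamma)+\sum_{j<i}M(u-e_j).
\end{equation}
Unless $\gamma$ is the last path to its endpoint, $T$ carries the
cylinder $[\gamma]$ onto the cylinder of the next path and leaves all
later edges unchanged. The following is the $d$-dimensional form of the
Kink Lemma of \cite{MP}.

\begin{lemma}[The Kink Lemma]\label{lem:kink}
Let $\gamma$ end at $v$, and put $\Delta(v)=M(v+e_2)-M(v+e_2-e_1)$. Then
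$T^{\Delta(v)}$ maps $[\gamma21]$ onto $[\gamma12]$.
\end{lemma}

\begin{proof}
Both paths end at $v+e_1+e_2$. By \eqref{eq:rank},
$\rk(\gamma12)=\rk(\gamma)+M(v+e_2)$ and
$\rk(\gamma21)=\rk(\gamma)+M(v+e_2-e_1)$.
\end{proof}

\subsection{Ergodic measures}

Let $\alpha=(\alpha_1,\dots,\alpha_d)$ be a probability vector with
positive entries, and let $\mu_\alpha$ be the corresponding Bernoulli
measure on $X$. Under it $(s_n)$ is a random walk, whose natural
filtration we denote by $(\F_n)$. The map $T$ is almost everywhere defined
and invertible, it preserves $\mu_\alpha$, and its orbits are those of the
finite permutations of coordinates. By the theorems of de Finetti and
Hewitt--Savage \cite{HS}, the $\mu_\alpha$ are exactly the fully supported
ergodic invariant probability measures. All probabilities below refer to
a fixed $\mu_\alpha$.

\begin{lemma}\label{lem:translate}
For $\B\subset\Z^d$, the probability that $w+s_n\in\B$ for infinitely
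many $n$ is $0$ or $1$, and it does not depend on $w\in\Z^d$.
\end{lemma}

\begin{proof}
Call it $g(w)$. It is $0$ or $1$ by the Hewitt--Savage law. Since
$g(w)=\sum_i\alpha_ig(w+e_i)$, we have $g(w+e_i)=g(w)$ for all $i$.
\end{proof}

Kinks restrict the eigenvalues through a martingale argument of a
familiar kind (compare \cite{BDM,Bousch}).

\begin{proposition}\label{prop:necessary}
If $\lambda=e^{2\pi i\beta}$ is an eigenvalue of $(X,T,\mu_\alpha)$, then
$\|\beta\Delta(s_n)\|\to0$ almost surely.
\end{proposition}

\begin{proof}
Let $F\circ T=\lambda F$ with $|F|=1$, and write $F(\gamma)$ for the mean
of $F$ on $[\gamma]$. If $\gamma$ ends at $v$, the Kink Lemma gives
$F(\gamma12)=\lambda^{\Delta(v)}F(\gamma21)$. The martingale
$F_n=E(F\mid\F_n)$ converges to $F$, and
$\sum_nE|F_{n+2}-F_n|^2\le2$. Hence
$E(|F_{n+2}-F_n|^2\mid\F_n)\to0$ almost surely. Each of the continuations
$12$ and $21$ has conditional probability $\alpha_1\alpha_2$. So for
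almost every $\omega$, with $\gamma=\omega_1\dots\omega_n$, both
$F(\gamma12)$ and $F(\gamma21)$ tend to $F(\omega)$. Thus
$\lambda^{\Delta(s_n)}\to1$.
\end{proof}

\subsection{Operators on arrays}

An \emph{array} is a real function on $\Z^d$. The ring
$R=\Z[x_1^{\pm1},\dots,x_d^{\pm1}]$ acts on arrays by
$(x_i\theta)(v)=\theta(v-e_i)$. For example
$\Delta(v)=((1-x_1)M)(v+e_2)$. For $P\in R$, let $\|P\|_1$ be the sum of
the absolute values of its coefficients. Put
\[
f=1-x_1-\dots-x_d,\qquad
(D_i\theta)(v)=v_i\theta(v)-|v|\,\theta(v-e_i).
\]
Then $fM=0$ away from the origin, and $D_iM=0$. Checking on monomials, we
find
\begin{equation}\label{eq:comm}
D_i(P\theta)=P(D_i\theta)+(\delta_iP)\theta,
\end{equation}
where $\delta_i$ is the derivation of $R$ with
$\delta_i(x^w)=(w_i-|w|x_i)x^w$. In particular, for $i\notin\{j,l\}$ and
$A\ge1$,
\begin{equation}\label{eq:tangent}
\begin{gathered}
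\delta_if=-x_if,\qquad \delta_i(1-x_i)=-x_i(1-x_i),\\
\delta_i(x_j^A-x_l^A)=-Ax_i(x_j^A-x_l^A).
\end{gathered}
\end{equation}
For $l<d$ put
$(E_l\theta)(v)=(v_l+1)\theta(v+e_l)-(v_d+1)\theta(v+e_d)$. Then $E_lM=0$,
and in the same way
\begin{equation}\label{eq:deriv}
E_l(PM)=(\partial_lP)M,\qquad\text{where }
\partial_l=\frac{\partial}{\partial x_l}-\frac{\partial}{\partial x_d}.
\end{equation}
All these operators have integer coefficients, so they preserve
congruences modulo~$1$.

\section{Multiples of multinomial coefficients modulo 1}

The following theorem takes over the role that Weyl's theorem plays in
\cite{MP}. Only the factor $1-x_1$ of $P_0$ comes from the Kink Lemma. The
other factors are included for the sake of the Young graph.

\begin{thm}\label{thm:mod1}
Let $P_0=(1-x_1)\prod_{i<j}(x_i-x_j)$. If $\|\beta\,(P_0M)(s_n)\|\to0$
almost surely, then $\beta$ is rational.
\end{thm}

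We first show that moderate smallness on a box of polylogarithmic size
forces extreme smallness at its center. It follows that the best
approximation to $\beta$ with denominator $M(s_n)$ seldom changes. We then
show that an approximation which seldom changes must settle down.

Throughout this section $N$ is large. The positive constants $c,C$ and
the implied constants may depend on $d$, $\alpha$, and fixed polynomials
and exponents, but never on $N$ or $\beta$. A \emph{box} is a ball in
$\Z^d$, and to \emph{shrink} it by $r$ is to reduce its radius by $r$. All
boxes will lie in
\[
U_N=\{v\in\Z^d:\ N/2\le|v|\le5N,\ \|v-|v|\alpha\|_\infty\le N^{3/5}\}.
\]
There we have $c\le v_i/|v|\le1-c$ and
\begin{equation}\label{eq:ratio}
\frac{M(v+e_i)}{M(v)}=\frac{|v|+1}{v_i+1}
=\frac{1+O(N^{-2/5})}{\alpha_i}\ge1+c.
\end{equation}

\subsection{From small to very small}

\begin{proposition}\label{prop:local}
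For each large $N$ there is an integer $m_N\ge1$, with
$\log m_N\le(\log N)^2$, that has the following property. If $\beta\in\R$
and $\|\beta P_0M\|\le1/(2d+4)$ on the box in $U_N$ with center $v$ and
radius $(\log N)^3$, then $\|m_N\beta M\|\le N^{-2}$ at all points within
distance $1$ of $v$.
\end{proposition}

We need three lemmas. The first is a version for unbounded arrays of the
dilation argument in \cite{KS}. Put $A=(d+1)!$ and
$G=\prod_{i<j}(x_i^A-x_j^A)$.

\begin{lemma}\label{lem:dilation}
There is $k=O(\log N)$ such that, whenever an integer array $\psi$
satisfies $|\psi|\le CN$ and $f\psi=0$ on a box, we have $G^k\psi=0$ on
that box shrunk by $O(\log N)$.
\end{lemma}

\begin{proof}
Write $f_n=1-x_1^n-\dots-x_d^n$. Suppose that $n$ is fixed, that
$f_n^k\psi=0$ with $k=O(\log N)$, and that $p>d+1$ is a fixed prime. We
have $f_{np}=f_n^p+pg$ for some $g\in R$. By the binomial theorem, the
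entries of $f_{np}^{k'}\psi$ are divisible by $p^{k'-k}$. They are at most
$(d+1)^{k'}CN$ in absolute value, so they vanish for a suitable
$k'=O(\log N)$. All prime factors of $1+jA$ exceed $d+1$. Hence there is
$k_0=O(\log N)$ with $f_{1+jA}^{k_0}\psi=0$ for $j=0,\dots,d$, on a box
shrunk by $O(\log N)$.

Let $\mathfrak a$ be the ideal generated by these $d+1$ polynomials
$f_{1+jA}$. For each $i$ write
\[
\pi_i(t)=(t-1)\prod_{l\ne i}(t-x_l^A)=\sum_{j=0}^d\pi_{ij}t^j .
\]
Then $\sum_j\pi_{ij}f_{1+jA}=\pi_i(1)-\sum_lx_l\pi_i(x_l^A)
=-x_i\pi_i(x_i^A)$, and therefore $(x_i^A-1)G\in\mathfrak a$. Subtracting
the cases $i=1,2$ gives $(x_1^A-x_2^A)G\in\mathfrak a$, so
$G^2\in\mathfrak a$. Thus $G^{2(d+1)k_0}$ is a combination of the
$f_{1+jA}^{k_0}$ whose coefficients involve only shifts of length
$O(\log N)$.
\end{proof}

\begin{lemma}\label{lem:contract}
Fix $Q\in R$. Let $S\in R$ involve only shifts of bounded length, with
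$\|S\|_1\le(\log N)^2$. If $|\theta|\le\eta$ and $D_i(Q\theta)=S\theta$ on
a box in $U_N$, then $|Q\theta|\le N^{-1/2}\eta$ on that box shrunk by
$O(\log N)$.
\end{lemma}

\begin{proof}
The array $\varphi=Q\theta$ satisfies
\[
|\varphi(w-e_i)|\le\frac{w_i}{|w|}|\varphi(w)|+\frac{|(S\theta)(w)|}{|w|}
\le(1-c)|\varphi(w)|+\frac{2\eta(\log N)^2}{N}.
\]
Iterate this $\lceil c^{-1}\log N\rceil$ times and use
$|\varphi|\le C\eta$.
\end{proof}

\begin{lemma}\label{lem:remove}
Fix polynomials $H,Q\in\Z[x_1,\dots,x_d]$ with $H\notin fR$ and
$\delta_iH\in HR$ for some $i$, and let $k=O(\log N)$. There are positive
integers $k'=O(\log N)$ and $m$, with $\log m=O(\log N\log\log N)$, such
that the following holds for all $\beta$. If
$\|\beta(HQ)^kM\|\le N^{-2}$ on a box in $U_N$, then
$\|m\beta Q^{k'}M\|\le N^{-2}$ on that box shrunk by $O((\log N)^2)$.
\end{lemma}

\begin{proof}
Let $\theta_0\equiv\beta(HQ)^kM\pmod1$ with $|\theta_0|\le N^{-2}$, and
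put $\theta_j=Q^j\theta_0$. Write $\delta_iH=gH$. By \eqref{eq:comm},
\[
D_i\theta_j\equiv S_j\theta_{j-1}\pmod1,\qquad
S_j=kgQ+(k+j)\delta_iQ .
\]
If $|\theta_{j-1}|\le N^{-2}$ and $j=O(\log N)$, both sides are $O(1/N)$,
so they are equal. By Lemma~\ref{lem:contract} and induction,
$|\theta_j|\le N^{-2-j/2}$ on the box shrunk by $O(j\log N)$.

Let $H_0\ne0$ be obtained from $H$ by the substitution
$x_d=1-x_1-\dots-x_{d-1}$, and let $r=k\deg H_0$. Since $fM=0$, the case
$j=4r$ reads
\[
\|\beta H_0^kQ^{k+4r}M\|\le N^{-2-2r}.
\]
For any polynomial $H'$, \eqref{eq:deriv} gives
\[
(\partial_lH')Q^{n+1}M=E_l(Q\,H'Q^nM)-(n+1)(\partial_lQ)H'Q^nM .
\]
Hence, for $n=O(\log N)$, a bound $\eta$ for $\|\beta H'Q^nM\|$ yields the
bound $N^2\eta$ for $\|\beta(\partial_lH')Q^{n+1}M\|$ on a box shrunk by
$O(1)$. Some partial derivative of $H_0^k$ of order $r$ is a nonzero
integer $\pm m$, and $m\le r!\,\|H_0\|_1^k$. After $r$ steps we reach the
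conclusion with $k'=k+5r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We will shrink the given box by $O((\log N)^2)$ in all. Let
$\theta\equiv\beta P_0M\pmod 1$ with $|\theta|\le1/(2d+4)$. The array
$f\theta$ has integer entries of absolute value less than $1$, so
$f\theta=0$. Put
\[
\psi=D_1(P_0\theta)-2(\delta_1P_0)\theta .
\]
Because $D_1(P_0^2M)=2(\delta_1P_0)P_0M$, this is an integer array, and
$|\psi|\le CN$. By \eqref{eq:comm} and \eqref{eq:tangent} we have
$fD_1=D_1f+x_1f$, so $f\psi=0$. Lemma~\ref{lem:dilation} now gives
$G^k\psi=0$, with $2\le k=O(\log N)$.

Put $\theta_j=G^{k+j}P_0^{j+1}\theta$, so that
$\theta_j=GP_0\theta_{j-1}$. For $j\ge1$, \eqref{eq:comm} and
$G^k\psi=0$ give the exact identity
\[
D_1\theta_j=\bigl((k+j)P_0\,\delta_1G+(j+2)G\,\delta_1P_0\bigr)\theta_{j-1}.
\]
Since $|\theta_0|\le N^C$, Lemma~\ref{lem:contract} shows that
$|\theta_j|\le N^{C-j/2}$ for each fixed $j$. Also
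$\|P_0^{k-2}\|_1\le N^C$ and
$P_0^{k-2}\theta_j\equiv\beta(GP_0)^{k+j}M\pmod1$. Taking $j$ to be a
large constant, we obtain
\[
\|\beta(GP_0)^{k+j}M\|\le N^{-2}.
\]
The polynomial $GP_0$ is a product of $1-x_1$ and of binomials
$x_i-x_l$ and $x_i^A-x_l^A$. Each binomial omits a variable, because
$d\ge3$. By \eqref{eq:tangent}, every factor satisfies the hypothesis on
$H$ in Lemma~\ref{lem:remove}. Remove the factors one at a time, letting
$Q$ be the product of those that remain. The last step has $Q=1$, and we
let $m_N$ be the product of the boundedly many multipliers $m$.
\end{proof}

\subsection{Coloring by approximations}

Given $\beta\in\R$, let $I(v)$ be an integer nearest to $\beta M(v)$. We
call $\rho(v)=I(v)/M(v)$ the \emph{$\beta$-color} of $v$, and we put
\[
\vartheta(v)=\beta M(v)-I(v)=(\beta-\rho(v))M(v).
\]
A \emph{change} on a path is an edge whose ends have different colors. A
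\emph{run} is a string of consecutive vertices of one color, and its
length is its number of vertices. By \eqref{eq:ratio},
\begin{equation}\label{eq:run}
|\vartheta(v)|\le e^{-c\ell}\quad
\text{if $v$ begins a run of length $\ell$ in $U_N$.}
\end{equation}

\begin{proposition}\label{prop:global}
Fix $a\ge1$ and let $K=(\log N)^a$. For every $\beta\in\R$, the following
holds with probability $1-O((\log N)^{-2})$: if the path
$s_N,\dots,s_{4N}$ has at most $K$ changes, then all its runs of length at
least $N^{1/10}$ have the same color.
\end{proposition}

The \emph{height} of a nonzero fraction $\pm p/q$ in lowest terms will
mean $\log\max(p,q)$.

\begin{lemma}\label{lem:compare}
Let $v,w$ lie in a box in $U_N$, at distance at most $r$, and suppose that
$\rho(v)\ne\rho(w)$. Then $(\rho(v)-\rho(w))M(v)$ has height at most
$Cr\log N$, and $\max(|\vartheta(v)|,|\vartheta(w)|)\ge N^{-Cr}$.
\end{lemma}

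\begin{proof}
By \eqref{eq:ratio}, $M(v)/M(w)$ is a quotient of integers not exceeding
$(6N)^{dr}$. Now
\[
0\ne(\rho(v)-\rho(w))M(v)=I(v)-I(w)\frac{M(v)}{M(w)}
=\vartheta(w)\frac{M(v)}{M(w)}-\vartheta(v).
\]
The middle expression bounds the denominator and the last bounds the
absolute value. Both claims follow.
\end{proof}

So on the set where two given colors come close together, the ratios of
values of $M$ have small height. The next lemma shows that such a set is
thinner than a hypersurface.

\begin{lemma}\label{lem:cover}
There is $\sigma>0$ with the following property. Let $E$ be a subset of a
box in $U_N$ of radius $D\le N^{1/4}$, and suppose that $M(v)/M(w)$ has
height at most $h$ for all $v,w\in E$. If $h\ge1$ and
$t_0=h(\log N)^2\le D$, then $E$ can be covered by
$C(D/t_0)^{d-1-\sigma}$ balls of radius $t_0$.
\end{lemma}

\begin{proof}
Let $\Pi=\{y\in\R^d:\sum_iy_i\log\alpha_i=0\}$. By \eqref{eq:ratio},
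\[
\log\frac{M(v)}{M(w)}=-\sum_i(v_i-w_i)\log\alpha_i+O(1)
\]
on the box. Hence $E$ lies within $Ch$ of a translate $\Pi_0$ of $\Pi$. We
claim that for some constant $\epsilon>0$, every ball of $\Pi_0$ of radius
$t\ge t_0$ contains a point at distance more than $\epsilon t$ from $E$.

The claim implies the lemma. Indeed, for a large constant $n$, if a cube
of $\Pi_0$ of side at least $Ct_0$ is cut into $n^{d-1}$ equal subcubes,
then one of them misses the orthogonal projection of $E$. Start with a
cube of side $CD$ and subdivide until the side is of order $t_0$. This
gives the covering, with $n^{d-1-\sigma}=n^{d-1}-1$.

To prove the claim, suppose first that the $\alpha_j$ are not all equal.
As $d\ge3$, we can fix $i$ so that the $\alpha_j$ with $j\ne i$ are not all
equal. Call the linear forms $|y|$ and $y_j$, $j\ne i$, the \emph{other
forms}. None of them vanishes identically on $\Pi\cap\{y_i=0\}$. So we can
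fix $y$ in this subspace on which they all have absolute value at least
$1$. Fix also $y'\in\Pi$ with $y'_i=1$.

Let $p$ be a prime in $(\eta t,2\eta t]$, where $\eta$ is a small constant.
From the center of the ball, move by at most $p$ times $y'$ to a point
$\xi'$ with $\xi'_i\in p\Z$. For each of the other forms, the set of
$\tau\in[0,p]$ for which its value at $\xi'+\tau y$ is within $p/(10d)$ of
$p\Z$ has measure at most $6p/(10d)$. So some point $\xi=\xi'+\tau y$
avoids all $d$ of these sets. Put $\xi^\pm=\xi\pm c'py'$ for a small
constant $c'$. These two points lie in the ball if $\eta$ is small. Let
$\epsilon$ be small compared with $c'\eta$, and let $v^\pm$ be vertices
within $2\epsilon t$ of $\xi^\pm$. In passing from $v^-$ to $v^+$ the
$i$th coordinate increases through a multiple of $p$, while none of the
other forms meets $p\Z$. The exponent of $p$ in $M(v)$ is
\[
\sum_{k\ge1}\Bigl(\lfloor|v|/p^k\rfloor-\sum_j\lfloor v_j/p^k\rfloor\Bigr),
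\]
so $p$ divides the denominator of $M(v^+)/M(v^-)$.

If the claim fails for this ball, then $E$ has a subset of at most
$C(\epsilon)$ points that comes within $2\epsilon t$ of every point of the
ball. We can choose $v^\pm$ from this subset for every $p$. The height
bound then gives
\[
\sum_{\eta t<p\le2\eta t}\log p\le C(\epsilon)^2h .
\]
By Chebyshev's estimate the left side is at least
$c\eta t\ge c\eta h(\log N)^2$, a contradiction.

If all $\alpha_j$ are equal, take any $i$ and omit $|y|$ from the other
forms. The levels of the points of $E$ now fill at most an interval of
$Ch$ integers. Discard the primes that divide one of these integers. This
removes at most $Ch\log N$ from the sum, and the same contradiction
results.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Write $s_{N+t}=z+\gamma_t$, where $z=s_N$ is independent of
$\gamma=(\gamma_t)_{0\le t\le3N}$. By Hoeffding's inequality, outside an
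event of probability $O(N^{-2})$ we have
\[
\|z-N\alpha\|_\infty\le\sqrt N\log N,\qquad
\max_t\|\gamma_t-t\alpha\|_\infty\le\sqrt N\log N .
\]
Fix such a $\gamma$, and let $Z$ be the set of such $z$. Each $z$ has
probability at most $CN^{-(d-1)/2}$. Call $z$ \emph{tame} if the path
$z+\gamma$ has at most $K$ changes.

Let $b\ge4$ be a large constant and put $\Lambda=K(\log N)^{b+2}$. For
$1\le r\le N^{1/20}$, call a color \emph{$r$-long} on a path if that path
has a run of this color of length at least $\Lambda r$. Call $z$
\emph{$r$-sharp} if it is tame and two different $r$-long colors occur on
$z+\gamma$ at most $r$ steps apart. We first show that
\begin{equation}\label{eq:sharp}
\operatorname{Prob}(z\in Z\text{ is $r$-sharp})=O((\log N)^{-3}).
\end{equation}

Put $D=r(\log N)^b$, and divide $Z$ into $O((\sqrt N\log N/D)^{d-1})$
groups of diameter at most $D$. Consider a group that contains a tame
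point $z_0$. Suppose that $z$ is in this group and that $z+\gamma$ has a
run of length at least $\Lambda r$. During this run there is an interval
of at least $\Lambda r/(K+1)\ge\frac12D(\log N)^2$ times in which the
color of $z_0+\gamma$ is constant too. At the start of this interval, by
\eqref{eq:run}, $|\vartheta|<N^{-CD}$ on both paths. By
Lemma~\ref{lem:compare} the two colors agree. Thus \emph{every $r$-long
color of every path of the group is among the at most $K+1$ colors of
$z_0+\gamma$.}

Fix two of these colors, $\rho'\ne\rho''$. Let $E$ be the set of vertices
of color $\rho'$, on paths of the group, that are at most $r$ steps along
the path from a vertex of color $\rho''$. By Lemma~\ref{lem:compare},
$(\rho'-\rho'')M(v)$ has height $O(r\log N)$ for all $v\in E$. So the
ratios of values of $M$ on $E$ have height at most $h=Cr\log N$. The
quantity $\log M(z+\gamma_t)$ increases by at least $c$ with each step in
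$t$, and it varies by $O(D)$ as $z$ ranges over the group. Hence $E$ has
diameter $O(D)$, and Lemma~\ref{lem:cover} applies with
$t_0=Cr(\log N)^3$.

A ball of radius $t_0$ meets only $O(t_0)$ levels, and over these levels
$\gamma$ moves by $O(t_0)$. So the ball meets $O(t_0^{d-1})$ of the paths
$z+\gamma$. Summing over the balls and the pairs of colors, we see that
the group contains $O(K^2D^{d-1}(\log N)^{-(b-3)\sigma})$ points that are
$r$-sharp. The probability in \eqref{eq:sharp} is therefore
$O((\log N)^{d-1+2a-(b-3)\sigma})$, which proves \eqref{eq:sharp} for
large $b$.

Now let $r_j=(2K\Lambda)^j$ for $0\le j\le J=\lfloor\log_2K\rfloor+1$.
Then $J=O(\log\log N)$ and $\Lambda r_J\le N^{1/20}$. Outside an event of
probability $O((\log N)^{-2})$, the point $z$ is not $r_j$-sharp for any
$j$. For such a $z$, if it is tame, we claim that between occurrences of
two different $r_j$-long colors there are at least $2^j$ changes.

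This is clear for $j=0$. For $j\ge1$, pass to a shortest subinterval whose
ends have different $r_j$-long colors. No interior vertex has an
$r_j$-long color, and the ends are more than $r_j$ steps apart. So the
interior contains a run of length at least
$(r_j-1)/(K+1)\ge\Lambda r_{j-1}$. Its color is $r_{j-1}$-long and differs
from the colors of both ends. The induction hypothesis applies on each
side of this run, and the claim follows. Since $2^J>K$, there is at most
one $r_J$-long color.
\end{proof}

\subsection{Typical paths}

It remains to see that a path which avoids a set rarely comes near it.

\begin{lemma}\label{lem:near}
Suppose that the walk almost surely visits $\B\subset\Z^d$ only finitely
often. Then almost surely, for all large powers $N$ of $2$, at most
$(\log N)^{3d+19}$ of the vertices $s_N,\dots,s_{4N}$ lie within
$L=(\log N)^3$ of $\B$.
\end{lemma}

\begin{proof}
Let $m=\lceil(\log N)^8\rceil$, and let $g(w)=M(w)\alpha^w$ be the
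probability that the walk visits $w$. Suppose that $|w|=m$ and
$\|w-m\alpha\|_\infty\le\sqrt m\log N$. For $y$ within $L$ of $w$,
\[
\frac{g(y+e_i)}{g(y)}=\frac{\alpha_i(|y|+1)}{y_i+1}=1+O(1/L),
\]
so $g(w)\le Cg(y)$. The remaining vertices of level $m$ have total
probability at most $N^{-2}$. Let $Y_t$ be the number of visits to $\B$ at
times in $(t,t+2m]$. It follows that
\[
\operatorname{Prob}(s_{t+m}\text{ is within $L$ of }\B\mid\F_t)
\le CL^dE(Y_t\mid\F_t)+N^{-2}.
\]
Let $\tau$ be the time of the first visit to $\B$ at or after time $N$.
Then $\sum_{N\le t<\tau}Y_t\le4m^2$. Hence the number of $t\in[N,4N]$ with
$t<\tau$ and $s_{t+m}$ within $L$ of $\B$ has expectation
$O((\log N)^{3d+16})$. By Markov's inequality and the Borel--Cantelli
lemma, this number is almost surely at most $(\log N)^{3d+18}$ for all
large powers $N$ of $2$. For large $N$ we also have $\tau=\infty$. The
first $m$ vertices add at most $m$ to the count.
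\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod1}]
Apply Lemma~\ref{lem:near} to the set $\B$ on which
$\|\beta P_0M\|>1/(2d+4)$. Fix a typical path, and let $N$ run through the
large powers of $2$. If $N\le t<4N$ and $v=s_t$ is not within $L$ of $\B$,
then Proposition~\ref{prop:local} gives $\|m_N\beta M\|\le N^{-2}$ at $v$
and at $s_{t+1}=v+e_i$. For the $m_N\beta$-coloring, the integer
$(v_i+1)I(v+e_i)-(|v|+1)I(v)$ is then $O(1/N)$. It is therefore zero,
which says that $v$ and $v+e_i$ have the same color. So this coloring has
at most $(\log N)^{3d+19}$ changes on $s_N,\dots,s_{4N}$. By
Proposition~\ref{prop:global} and the Borel--Cantelli lemma, all runs of
length at least $N^{1/10}$ on this segment have a single color $\rho_N$.

Among the times in $[2N,4N]$ there is an interval of length at least
$\sqrt N$ on which both the $m_N\beta$-color and the $m_{2N}\beta$-color
are constant. They equal $\rho_N$ and $\rho_{2N}$ there. At the first
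vertex $v$ of this interval, \eqref{eq:run} gives
\[
|m_N\beta-\rho_N|\,M(v)\le e^{-c\sqrt N},\qquad
|m_{2N}\beta-\rho_{2N}|\,M(v)\le e^{-c\sqrt N}.
\]
The integer $(m_{2N}\rho_N-m_N\rho_{2N})M(v)$ thus has absolute value at
most $(m_N+m_{2N})e^{-c\sqrt N}<1$, and so it vanishes. Hence the rational
number $\rho_N/m_N$ is eventually independent of $N$. It also tends to
$\beta$, so it equals $\beta$.
\end{proof}

\section{The point spectrum}

\subsection{The group of eigenvalues}

\begin{thm}\label{thm:eigen}
Let $d\ge3$ and let all $\alpha_i$ be positive. The eigenvalues of
$(X,T,\mu_\alpha)$ are exactly the roots of unity whose order $q$
satisfies
\begin{equation}\label{eq:div}
\text{almost surely, $q$ divides $M(s_n)$ for all large $n$.}
\end{equation}
\end{thm}

We first get rid of the multiplier $P_0$.

\begin{lemma}\label{lem:content}
If almost surely $q$ divides $(P_0M)(s_n)$ for all large $n$, then
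\eqref{eq:div} holds.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be the set of $P\in R$ such that almost surely $q$
divides $(PM)(s_n)$ for all large $n$. By Lemma~\ref{lem:translate}, the
same divisibility then holds at all vertices within any fixed distance of
$s_n$. So $\mathfrak b$ is an ideal. It contains $f$ and $P_0$, and hence
the polynomial $P_1(x_1,\dots,x_{d-1})$ obtained from $P_0$ by the
substitution $x_d=1-x_1-\dots-x_{d-1}$. Each linear factor of $P_1$ has
coprime coefficients, so by Gauss's lemma $P_1$ does too.

Write $P_1(x+t)=\sum_aP_1^{[a]}(x)t^a$, where $t=(t_1,\dots,t_{d-1})$. The
generating function of $P_1M$ is $P_1(z)/(1-z_1-\dots-z_d)$. Replace $z_i$
by $z_i+t_i$ for $i<d$, and $z_d$ by $z_d-\sum_it_i$. This leaves the
denominator unchanged. Comparing coefficients of $z^vt^a$, we find that
$(P_1^{[a]}M)(v)$ is an integer combination of the values $(P_1M)(w)$ with
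$\|w-v\|_\infty\le|a|$. Thus every $P_1^{[a]}$ lies in $\mathfrak b$.
Finally, the identity $P_1(y)=\sum_aP_1^{[a]}(x)(y-x)^a$ shows that every
coefficient of $P_1$ lies in $\mathfrak b$. Hence $1\in\mathfrak b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Let $e^{2\pi i\beta}$ be an eigenvalue. By
Proposition~\ref{prop:necessary} and Lemma~\ref{lem:translate},
$\|\beta((1-x_1)M)(s_n+w)\|\to0$ almost surely for every $w$. Therefore
$\|\beta(P_0M)(s_n)\|\to0$, and $\beta$ is rational by
Theorem~\ref{thm:mod1}. Its denominator $q$ must divide $(P_0M)(s_n)$ for
all large $n$, so \eqref{eq:div} follows from Lemma~\ref{lem:content}.

Conversely, assume \eqref{eq:div} and let $\lambda^q=1$. By
Lemma~\ref{lem:translate}, almost surely $q$ divides all the numbers
$M(s_n-e_j)$ for large $n$. By \eqref{eq:rank}, the sequence
$\lambda^{\rk(\omega_1\dots\omega_n)}$ is eventually constant. Call its
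limit $F(\omega)$. Applying $T$ increases the rank of every long enough
initial segment by $1$, so $F\circ T=\lambda F$.
\end{proof}

\subsection{Failure of weak mixing}

\begin{thm}\label{thm:dyadic}
Let $d\ge3$.
\begin{enumerate}
\item If some three of the $\alpha_i$ have all their ratios less than $2$,
then $-1$ is an eigenvalue of $(X,T,\mu_\alpha)$.
\item If $d\ge5$, then for every $\alpha$ all roots of unity of order a
power of $2$ are eigenvalues.
\item If $d=3$ or $4$, the same is true for Lebesgue almost every
$\alpha$.
\end{enumerate}
\end{thm}

Call a binary place \emph{crowded} for $v$ if at least two coordinates of
$v$ have the digit $1$ there. Each crowded place causes a carry when the
coordinates are added. By Kummer's theorem, if $v$ has $k$ crowded places
then $2^k$ divides $M(v)$. The absence of crowded places leads to the
Sierpi\'nski simplex
\[
\cS=\Bigl\{\sum_{j\ge1}2^{-j}\varepsilon_j:\
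\varepsilon_j\in\{0,e_1,\dots,e_d\}\Bigr\}.
\]
Fixing the first $h$ digits divides $\cS$ into $(d+1)^h$ \emph{cells},
each a translate of $2^{-h}\cS$. We need the following fact about the
radial projection $\Phi(y)=y/|y|$. The use of overlaps in its proof is
modeled on the planar theory \cite{Kenyon,SS}.

\begin{lemma}\label{lem:null}
For every nonzero $w\in\Z^d_{\ge0}$, the set $\Phi(w+\cS)$ has
$(d-1)$-dimensional measure zero.
\end{lemma}

\begin{proof}
The images of the cells have total measure $O((d+1)^h2^{-h(d-1)})$. This
settles $d\ge4$, so let $d=3$.

Let $\mathcal D$ consist of the vectors $\pm e_i$ and $e_i-e_j$, $i\ne j$.
Call $u\in\Z^3$ \emph{mixed} if its coordinates do not all have the same
parity. We claim that every mixed $u$ is a finite sum $\sum_{j\ge0}2^ju_j$
with $u_j\in\mathcal D$. Choose $u_0\in\mathcal D$ with
$u\equiv u_0\pmod2$. The vectors $(u-u_0)/2$ and $(u+u_0)/2$ differ by the
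mixed vector $u_0$, so one of them is mixed. Consider the norm
$\frac12(|u_1|+|u_2|+|u_3|+|u_1+u_2+u_3|)$, where for the moment $u_i$
denotes the $i$th coordinate. It takes integer values on $\Z^3$ and equals
$1$ exactly on $\mathcal D$. If $u\notin\mathcal D$, both halves have
smaller norm than $u$, and the claim follows by induction. Each element of
$\mathcal D$ is a difference of two digits. So for some $h$, two of the
$4^h$ translates of $\cS$ that make up $2^h\cS$ differ by $u$.

Let $y\in w+\cS$ have rationally independent coordinates, and let $\Phi'$
be the derivative of $\Phi$ at $y$. It maps $\R^3$ onto a plane, with
kernel $\R y$. Suppose that $\Phi'(\cS)$ has positive area. Then
$\Phi'(2^h\cS)$ has $4^h$ times this area, so the $4^h$ translates of
$\Phi'(\cS)$ that compose it overlap only in null sets. By Kronecker's
theorem $\Phi'(e_1+2\Z^3)$ is dense in the plane, so there are mixed $u$
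with $\Phi'(u)$ arbitrarily small. But a set of positive area meets all
its small translates in positive area. This contradiction shows that the
compact set $\Phi'(\cS)$ is null.

Let $\mathcal C_h$ be a nested sequence of cells of $w+\cS$ containing
$y$. The set $2^h\Phi(\mathcal C_h)$ lies within $O(2^{-h})$ of a translate
of $\Phi'(\cS)$, so $\Phi(\mathcal C_h)$ has area $o(4^{-h})$. Given
$\epsilon>0$, choose for each such $y$ the first $\mathcal C_h$ whose image
has area at most $\epsilon4^{-h}$. No chosen cell is a proper descendant of
another, so their images have total area at most $\epsilon$. The points
$y$ with dependent coordinates project into countably many lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
In each case we verify \eqref{eq:div}.

(1) Since $s_n/n\to\alpha$, three coordinates of $s_n$ eventually have all
their ratios less than $2$. Two of them then have their leading digits in
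the same place, and this place is crowded.

(2) Fix $k$ and let $N=4^h$. Outside an event of probability $O(N^{-2})$,
the vertices $s_N,\dots,s_{4N}$ lie within $\sqrt N\log N$ of the ray
through $\alpha$. This region is covered by $O(2^hh^{d-1})$ dyadic cubes
of side $2^h$. Each cube contains $O_k(h^k(d+1)^h)$ vertices with fewer
than $k$ crowded places among the last $h$. Each vertex is visited with
probability $O(2^{-h(d-1)})$. So the probability that
$2^k\nmid M(s_n)$ for some $n\in[N,4N]$ is
\[
O_k\Bigl(h^{k+d-1}\Bigl(\frac{d+1}{2^{d-2}}\Bigr)^h+N^{-2}\Bigr).
\]
For $d\ge5$ this is summable in $h$.

(3) Suppose that \eqref{eq:div} fails for $q=2^k$. Then there are vertices
$v$ with $|v|\to\infty$ and $v/|v|\to\alpha$, each with fewer than $k$
crowded places. Divide each by a power of $2$ so that its largest
coordinate lies in $[1/2,1)$, and pass to a subsequence along which every
digit is eventually constant. The limit lies on the ray through $\alpha$.
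It has a binary expansion with a nonzero first digit vector and only
finitely many crowded places. Hence $\alpha\in\Phi(w+\cS)$ for some
nonzero $w\in\Z_{\ge0}^d$. By Lemma~\ref{lem:null}, such $\alpha$ form a
null set.
\end{proof}

\begin{example}
For the symmetric measure $\alpha=(1/d,\dots,1/d)$, part (1) applies in
every dimension $d\ge3$. The parity of $\rk(\omega_1\dots\omega_n)$ is
eventually constant, and $T$ exchanges the two sets on which the limit is
even and odd. So even $T^2$ fails to be ergodic, in contrast with the case
$d=2$.
\end{example}

\begin{remark}
The construction of eigenfunctions used only that the rank increments are
sums of numbers $M(s_n-e_j)$. Theorem~\ref{thm:dyadic} therefore holds for
every ordering of the edges entering each vertex.
\end{remark}

\subsection{The Young automorphism}

Suppose now that $\alpha_1>\dots>\alpha_d$. Let $Y\subset X$ be the set of
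paths all of whose vertices satisfy $v_1\ge\dots\ge v_d$. These paths are
the infinite standard Young tableaux with at most $d$ rows. We have
$\mu_\alpha(Y)>0$, and the conditional measure $\mu_\alpha^Y$ gives each
tableau of shape $v$ the mass $s_v(\alpha)$, where $s_v$ is the Schur
polynomial \cite{OC}. It is thus the ergodic central measure on the Young
graph with row frequencies $\alpha$. The \emph{Young automorphism} $T_Y$
sends a path in $Y$ to the least greater path in $Y$.

\begin{thm}\label{thm:young}
For $d\ge3$ and $\alpha_1>\dots>\alpha_d>0$, the systems
$(Y,T_Y,\mu_\alpha^Y)$ and $(X,T,\mu_\alpha)$ have the same eigenvalues.
\end{thm}

\begin{proof}
By Frobenius's formula, the number of tableaux of shape $v$ is $(VM)(v)$,
where $V=\prod_{i<j}(1-x_j/x_i)$. Almost every path eventually has all
$v_i-v_{i+1}\ge2$ and $v_d\ge2$. From then on \eqref{eq:rank} and the Kink
Lemma hold in $Y$, with $VM$ in place of $M$. A walk started at any
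partition stays among the partitions with probability at least
$\mu_\alpha(Y)$. So each of the continuations $12$ and $21$ has
conditional probability at least $\alpha_1\alpha_2\mu_\alpha(Y)$.

If $e^{2\pi i\beta}$ is an eigenvalue of $T_Y$, the proof of
Proposition~\ref{prop:necessary} now gives
$\|\beta((1-x_1)VM)(s_n+e_2)\|\to0$ almost everywhere on $Y$. By the
Hewitt--Savage law this holds almost everywhere on $X$. Since $(1-x_1)V$
is $P_0$ times a monomial, Lemma~\ref{lem:translate},
Theorem~\ref{thm:mod1} and Lemma~\ref{lem:content} show that $\beta$ is
rational with denominator satisfying \eqref{eq:div}. Conversely, if
\eqref{eq:div} holds, then $q$ eventually divides all the numbers
$(VM)(s_n-e_j)$. The ranks in $Y$ then converge modulo $q$ and give
eigenfunctions as before.
\end{proof}

\section{Questions}

Theorem~\ref{thm:eigen} reduces weak mixing to the divisibility condition
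\eqref{eq:div}, but for $d=3,4$ there is a null set of parameters for
which we have not decided whether any $q>1$ satisfies it. Is the system
ever weakly mixing in these dimensions? The answer depends on how often a
random walk with drift meets the Sierpi\'nski simplices in the various
prime bases. It would also be good to know, for given $d$ and $\alpha$,
whether only finitely many primes satisfy \eqref{eq:div}.

We excluded irrational eigenvalues only for the lexicographic order. For
other orderings the return time produced by a kink is given by a
polynomial in the shifts that varies from vertex to vertex, and
Proposition~\ref{prop:local} would have to be extended to allow this. The
central measures on the Young graph with infinitely many rows are also
outside the scope of our method.

\begin{thebibliography}{99}

\bibitem{AP} T. M. Adams and K. Petersen, \emph{Binomial-coefficient
multiples of irrationals}, Monatsh. Math. \textbf{125} (1998), 269--278.

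\bibitem{Bousch} T. Bousch, \emph{Une \'equation cohomologique li\'ee \`a
la transformation de Pascal}, preprint, August 2026.

\bibitem{BDM} X. Bressaud, F. Durand and A. Maass, \emph{Necessary and
sufficient conditions to be an eigenvalue for linearly recurrent dynamical
Cantor systems}, J. London Math. Soc. \textbf{72} (2005), 799--816.

\bibitem{Frick} S. B. Frick, \emph{Limited scope adic transformations},
arXiv:0708.1328.

\bibitem{HIK} A. Hajian, Y. Ito and S. Kakutani, \emph{Invariant measures
and orbits of dissipative transformations}, Adv. Math. \textbf{9} (1972),
52--65.

\bibitem{HS} E. Hewitt and L. J. Savage, \emph{Symmetric measures on
Cartesian products}, Trans. Amer. Math. Soc. \textbf{80} (1955), 470--501.

\bibitem{KS} J. Kari and M. Szabados, \emph{An algebraic geometric approach
to Nivat's conjecture}, arXiv:1605.05929.

\bibitem{Kenyon} R. Kenyon, \emph{Projecting the one-dimensional Sierpinski
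gasket}, Israel J. Math. \textbf{97} (1997), 221--238.

\bibitem{MP} X. M\'ela and K. Petersen, \emph{Dynamical properties of the
Pascal adic transformation}, Ergodic Theory Dynam. Systems \textbf{25}
(2005), 227--256.

\bibitem{OC} N. O'Connell, \emph{A path-transformation for random walks and
the Robinson--Schensted correspondence}, Trans. Amer. Math. Soc.
\textbf{355} (2003), 3669--3697.

\bibitem{SS} K. Simon and B. Solomyak, \emph{Visibility for self-similar
sets of dimension one in the plane}, Real Anal. Exchange \textbf{32}
(2006/07), 67--78.

\bibitem{V81} A. M. Vershik, \emph{Uniform algebraic approximation of shift
and multiplication operators}, Soviet Math. Dokl. \textbf{24} (1981),
97--100.

\bibitem{V10} A. M. Vershik, \emph{Scaling entropy and automorphisms with
purely point spectrum}, arXiv:1008.4946.

\bibitem{V11} A. M. Vershik, \emph{The Pascal automorphism has a purely
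continuous spectrum}, arXiv:1103.4898.

\end{thebibliography}

\end{document}
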